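\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ball}[1]{\mathbf B^{#1}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
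\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ex}{ex}

\title[The B\"or\"oczky--Wintsche problem]
{The B\"or\"oczky--Wintsche problem on $d+k$ half-spaces containing the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A40, 52B11, 60G44}
\keywords{Spherical coverings, circumradius, products of simplices, martingales}

\begin{document}

\begin{abstract}
We find the smallest circumradius of an intersection of $d+k$ half-spaces
containing the unit ball of $\R^d$, for every $k\le cd/(\ln d)^C$. The
only minimizer is the product of $k$ regular simplices of nearly equal
dimensions. By polarity, this determines the optimal covering of the
sphere by $d+k$ equal caps and proves a conjecture of B\"or\"oczky and
Wintsche in this range. The proof follows a diffusion from the origin to
a neighborhood of a random vertex. A lower bound for the norm of the
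endpoint, applied to several perturbations of the diffusion, forces an
extremal polytope to be combinatorially a product of simplices.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $[m]=\{1,\dots,m\}$, the symbol $|\cdot|$ stands for Euclidean
norm or cardinality, and $\ball d$ is the unit ball of $\R^d$. For
$1\le k\le d$, put $q=\lfloor d/k\rfloor$ and
\[
 \rho(d,k)=\min\{d_1^2+\dots+d_k^2: d_i\in\mathbb Z,\ d_1+\dots+d_k=d\}
 =(2q+1)d-q(q+1)k .
\]
A \emph{balanced product} is an orthogonal product of $k$ regular
simplices whose dimensions add up to $d$ and differ by at most one, each
circumscribed about the unit ball of its subspace. It has $d+k$ facets
and circumradius $\sqrt{\rho(d,k)}$. We show that it is optimal.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let
$d\ge3$ and $1\le k\le cd/(\ln d)^C$, and let $P$ be an intersection of
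$d+k$ closed half-spaces containing $\ball d$. Then the circumradius of
$P$ is at least $\sqrt{\rho(d,k)}$, with equality only for a balanced
product. In particular, some $x\in P$ satisfies
\[
 |x|\ge\sqrt{\rho(d,k)} .
\]
\end{thm}

Caps of angular radius $\varphi<\pi/2$ with centers $a_i$ cover
$\partial\ball d$ exactly when the set
$\{x:\iprod{a_i}{x}\le1\text{ for all }i\}$ lies in
$(\cos\varphi)^{-1}\ball d$. This gives the following consequence.

\begin{cor}\label{cor:caps}
For $d$ and $k$ as in Theorem~\ref{thm:main}, the smallest radius of $d+k$
equal caps covering $\partial\ball d$ is $\arccos\bigl(\rho(d,k)^{-1/2}\bigr)$.
The centers of an optimal covering are the vertices of $k$ regular
simplices centered at the origin, which span pairwise orthogonal subspaces
of dimensions $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$.
\end{cor}

B\"or\"oczky and Wintsche \cite{BW} conjectured this statement for all
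$1\le k\le d$; see also \cite[Chapter~6]{Bor}. The case $k=1$ is classical,
and they proved the case $k=2$. The case $k=d$ is Zong's problem. After
the work of Fejes T\'oth \cite{FT} for $d=3$, of Dalla, Larman,
Mani-Levitska, and Zong \cite{DLMZ} for $d=4$, and of Borodachov \cite{Bd}
for antipodal configurations, it was solved by Ivanov \cite{Iva}. For
general $k$, the results of \cite{Iva} bound $\max_{x\in P}|x|^2$ from
below by $d+\frac\pi4(d-k)$ and by $(d+k)\ln^2\frac{d+k}k$. When $k$ is
small compared with $d$, both are much smaller than $\rho(d,k)$.

We know of no other exact cases in the literature. Theorem~\ref{thm:main}
adds $d^{1-o(1)}$ of them in dimension $d$. It does not prove the whole
conjecture, and it does not contain the case $k=d$.

For polytopes combinatorially equivalent to a product of simplices, the
sharp bound has a short proof, valid for all $k$. The substance of the
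paper is that no other combinatorial type can compete.

\begin{thm}\label{thm:structure}
Let $d$ and $k$ be as in Theorem~\ref{thm:main}, put $m=d+k$, and let
$a_1,\dots,a_m\in\partial\ball d$. Assume that
\[
 P=\{x\in\R^d:\iprod{a_i}{x}\le1,\ i\in[m]\}
\]
lies in a ball of radius $\sqrt{\rho(d,k)}$. Then $[m]$ can be partitioned
into $k$ sets $J$ such that
\begin{equation}\label{eq:product}
 \sum_{i\in J}\bigl(1-\iprod{a_i}{x}\bigr)>0
 \qquad\text{for every part $J$ and every $x\in P$.}
\end{equation}
\end{thm}

As in \cite{Iva}, we bound an average of the squared norm. At a vertex, at
most $k$ of the slacks $1-\iprod{a_i}{x}$ are nonzero, so the sum of their
squares is large; this observation is used for tight frames in
\cite[Section~5]{Iva}. Two difficulties remain. The normals need not form
a tight frame, and the Cauchy--Schwarz inequality does not see that the
dimensions $d_i$ are integers.

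We average with respect to the endpoint of a martingale in $P$. It is a
constrained walk in the spirit of Lovett and Meka \cite{LM}, with the
square-root coefficients of the Wright--Fisher diffusion
\cite[Chapter~10]{EK}. Given any family of approximate simplex factors, we
prove the sharp inequality up to an error that depends only on how much
the family leaves out. Hence, in an extremal polytope, almost all nonzero
slacks of the endpoint are nearly equal. We then move the endpoint slightly
toward the origin, perturb it, and run the martingale again. The same
rigidity must hold afterwards, and this shows that almost every edge at the
endpoint looks like an edge of a product. The edges define a family that
leaves out fewer facets, so a best family leaves out none.

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:structure} and splits the latter into two propositions.
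They are proved in Sections~\ref{sec:diffusion} and~\ref{sec:tests}.
Section~\ref{sec:open} comments on the remaining range of $k$.

\subsection*{Use of AI}
The results were obtained, and the text was written, by an AI system.

\section{Proof of the half-space theorem}\label{sec:main}

Let $P=\{v\in\R^d:\iprod{a_i}{v}\le1,\ i\in[m]\}$ be bounded, where $m=d+k$
and the $a_i$ are unit vectors. The map sending $v$ to its \emph{slack
vector} $(1-\iprod{a_i}{v})_{i\in[m]}$ is an affine bijection from $P$ onto
\[
 \cS=(\one+E)\cap[0,\infty)^m,
\]
where $\one$ is the all-ones vector and $E$ is a $d$-dimensional subspace.
Put $N=E^\perp$, so that $\dim N=k$. We write $\one_J$ for the indicator
vector of $J$ and $x(J)=\sum_{i\in J}x_i$. If a random point $v\in P$ has
mean slack vector $\one$, then $\EE v=0$, so $\EE|v|^2$ is at most the
squared circumradius of $P$.

\subsection{Deduction of Theorem~\ref{thm:main}}

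\begin{lem}\label{lem:product}
Let $1\le k\le d$. If a partition of $[m]$ into $k$ sets satisfies
\eqref{eq:product}, then the squared circumradius of $P$ is at least
$\rho(d,k)$, with equality only for a balanced product.
\end{lem}

\begin{proof}
We build a martingale in $\cS$ that starts at $\one$ and treats one part
at each step. Suppose that the current point $x$ is constant on every
untreated part, and let $s$ be its value on the next part $J$. Consider the
polytope of all $y\in\cS$ whose restriction to each other part is a
multiple of the restriction of $x$. It is described by $k$ linear equations
in nonnegative variables: the $k-1$ multipliers and the coordinates in $J$.
At a vertex, at most $k$ variables are nonzero. By \eqref{eq:product},
exactly one coordinate in $J$ is nonzero there.

Move to a random vertex $y$ with mean $x$, and put $p_j=\PP(y_j>0)$ for
$j\in J$. Since the normals are unit vectors, the corresponding step $w$ in
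$\R^d$ satisfies
\[
 \EE|w|^2\ge\sum_{j\in J}\EE\bigl[(y_j-s)^2;\,y_j>0\bigr]
 \ge s^2\sum_{j\in J}\frac{(1-p_j)^2}{p_j}\ge s^2(|J|-1)^2 .
\]
The steps are orthogonal in $L^2$, and $\EE s=1$. The squared circumradius
is therefore at least $\sum_J(|J|-1)^2\ge\rho(d,k)$.

In the case of equality, the sizes of the parts differ by at most one, and
$s=1$ almost surely at every step. Thus, the first step does not change the
coordinates outside its part $J$. Moreover, $p_j=1/|J|$, and on the event
$y_j>0$ we have $y_j=|J|$ and $w=-(|J|-1)a_j$. It follows that
$\iprod{a_i}{a_j}=-1/(|J|-1)$ for $i\in J\setminus\{j\}$ and
$\iprod{a_i}{a_j}=0$ for $i\notin J$. Any part can be treated first, so $P$
is a balanced product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the circumradius of $P$ is at most $\sqrt{\rho(d,k)}$.
Translating the half-spaces until they support $\ball d$ gives a polytope
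$P_0\subseteq P$. By Theorem~\ref{thm:structure} and
Lemma~\ref{lem:product}, it is a balanced product. Then $P$ is a product of
regular simplices containing the factors of $P_0$. Its circumradius is
strictly larger than that of $P_0$ unless $P=P_0$.
\end{proof}

\subsection{Cluster families}

Until the end of Section~\ref{sec:tests}, we work under the hypotheses of
Theorem~\ref{thm:structure}. Put
\[
 n=q+1,\qquad L=\ln^2m,\qquad \eta=L^{-3}.
\]
The notation $O(\cdot)$ hides absolute constants, and $\tO(\cdot)$ hides
fixed powers of $L$. By the choice of $c$ and $C$, we may assume that $L$ is
large and that $n$ exceeds any fixed power of $L$.

An event is \emph{overwhelming} if it fails with probability $O(m^{-100})$.
All quantities that we average are bounded by a small power of $m$, so such
failures will not affect the estimates. We use Freedman's inequality
\cite{Fre} in the following form. If a martingale has increments bounded by
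$a$ and total conditional variance at most $v$, then with overwhelming
probability it stays within $O(\sqrt{vL}+aL)$ of its initial value.

\begin{dfn}\label{dfn:family}
A \emph{cluster family} is a collection of $r\le k$ disjoint nonempty sets
$J\subseteq[m]$ of size at most $3n/2$, with union $G$, such that for every
$J$ there is $z^J\in N$ for which the restriction $\omega^J$ of
$z^J-\one_J$ to $G$ satisfies
\[
 \|\omega^J\|_\infty\le\eta,\qquad |\omega^J|^2\le\eta^2n .
\]
A cluster is \emph{large} if $|J|\ge n/2$. We put
\[
 M=m-|G|,\qquad b=k-\#\{\text{large clusters}\},\qquad \Delta=M+nb .
\]
\end{dfn}

Nothing is required of $z^J$ outside $G$, and the empty family is allowed.

\begin{prp}\label{prp:central}
Every cluster family satisfies $\Delta=O(M)$. If $M=0$, then there are $k$
clusters, and they satisfy \eqref{eq:product}.
\end{prp}

\begin{prp}\label{prp:improve}
If a cluster family has $M>0$, then there is one with a smaller value of $M$.
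\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply both propositions to a family minimizing $M$.
\end{proof}

\section{A diffusion in the polytope}\label{sec:diffusion}

Fix a cluster family. We proceed in three steps. First, we construct a
martingale in $\cS$ and bound the sum of the squared slacks at its end.
Second, we show that the final slacks are only weakly correlated, apart
from the correlations inside clusters. Third, we use Bessel's inequality to
pass from the slacks to the Euclidean norm.

\subsection{The construction}

A \emph{start} consists of a random vector $\xi\in\cS\cap[0,20n]^m$ with
$\EE\xi=\one$ and a random set $Z\subseteq[m]$ of \emph{frozen} coordinates.
The \emph{central start} is $\xi=\one$, $Z=\varnothing$.

The process runs in two phases, ending at deterministic times $T_1$ and
$T_2$ chosen below. Given the start, let $\tau_i'=0$ if $\xi_i>2$, and let
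the other $\tau_i'$ be independent and uniform in $[0,n]$. The
\emph{release time} $\tau_i$ is $\infty$ for $i\in Z$. Otherwise, it is
$\tau_i'$ for $i\in G$ and $T_1+\tau_i'$ for $i\notin G$.

Before its release, a coordinate \emph{rests}. There is one exception: for
the central start, the unreleased members of a large cluster do not rest,
but are \emph{tied} to have equal values. Let $\cT_t$ be the span of the
vectors $e_i-e_j$ over the pairs tied at time $t$.

Put $\psi(x)=\max\{0,\min\{x,10n-x\}\}$. At time $t$ and state $Y_t$, let
$\Psi$ be the diagonal matrix whose $i$th entry is $0$ if $i$ rests and
$\psi(Y_{t,i})$ otherwise. Let $\Pi$ be the orthogonal projection onto
$\Psi^{1/2}(N+\cT_t)$, and put $\Gamma=\Psi^{1/2}(\id-\Pi)\Psi^{1/2}$.
Equivalently,
\begin{equation}\label{eq:gamma}
 \iprod{\Gamma y}{y}=\min_{z\in N+\cT_t}\sum_{i\in[m]}\Psi_{ii}(y_i-z_i)^2 .
\end{equation}
As a function of $(\Psi_{ii})\in[0,\infty)^m$, the right-hand side is finite,
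concave, and upper semicontinuous, hence continuous
\cite[Theorem~10.2]{Roc}. A stochastic equation with bounded continuous
coefficients has a weak solution \cite[Theorem~5.4.22]{KS}. Applying this
between consecutive release times, we obtain a continuous martingale with
\[
 Y_0=\xi,\qquad \mathrm d\langle Y\rangle_t=\Gamma\,\mathrm dt .
\]
The release times and all data used to define the start belong to the
initial $\sigma$-field. Since $\Gamma$ vanishes on $N$ and
$\Gamma\preceq\Psi$, the process stays in $\cS\cap[0,20n]^m$.

The function
\[
 \mu(t)=\EE|Y_t|^2-(2n+1)m+n(n+1)k
\]
compares $\EE|Y_t|^2$ with its value at the vertices of a balanced product.
It has derivative $\EE\tr\Gamma\ge0$. Choose first $T_1\in[2n,nL]$ and then
$T_2\in[T_1+2n,2nL]$ so that, at the end of each phase,
\begin{equation}\label{eq:times}
 n\,\EE\tr\Gamma\le\tfrac18|\mu|+m^{-60}.
\end{equation}
Such times exist. Otherwise, $\operatorname{arsinh}(m^{60}\mu)$ would
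increase by at least $(L-2)/8$, although $|\mu|\le m^4$. We write $Y=Y_{T_2}$.

At the end of either phase there are no ties. Choose a random set $B$ of
size $\rank\Pi\le k$, with probability equal to the corresponding principal
minor of $\Pi$. By the Cauchy--Binet formula, it contains $i$ with
probability $\Pi_{ii}$. Hence,
\begin{equation}\label{eq:residual}
 \EE[\Psi_{ii};\,i\notin B]=\EE\,\Gamma_{ii},
\end{equation}
also conditionally on the start. Moreover, the restriction map $N\to\R^B$ is
onto. We regard $B$ as the support of an approximate vertex.

We need several measures of the distance from a product. Put $c_J=n$ if
$|J|\le n$ and $c_J=n+1$ otherwise. Put $c_i=c_J$ for $i\in J$ and $c_i=n$
for $i\notin G$. Define
\[
 \cE(x,B)=\sum_{i\in B}(x_i-c_i)^2+n^2(k-|B|)+n\sum_{i\notin B}x_i,\qquad
 \ex(x)=\sum_{i\in[m]}x_i-\sum_J\max_{i\in J}x_i .
\]
The function $\ex$ is concave. Let $H_h$ be the convex function equal to
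$x^2$ for $|x|\le h$ and to $2h|x|-h^2$ otherwise. It satisfies
$H_h(x+y)\le2H_h(x)+2H_h(y)$. Put
\[
 V(x)=\sum_JH_{5n}\bigl(x(J)-c_J\bigr).
\]
Finally, for a random vector $x$ with covariance matrix $(C_{ij})$ and a set
$I\subseteq[m]$, define $\cN_I(x)$ as a sum over distinct $i,j\in I$. The
summand is $(C_{ij})_+^2$ if $i$ and $j$ lie in a common cluster, and
$C_{ij}^2$ otherwise.

\begin{dfn}\label{dfn:size}
Call a cluster \emph{idle} if the sum of $\xi_i$ over its members resting at
time zero exceeds $n/8$. A start has \emph{size} $S\ge n\Delta+m^{-50}$ if
the following conditions hold.
\begin{enumerate}
\item[(S1)] $\EE\,\xi(Z)=O(S/n)$, and the expected number of clusters that
are idle or have $\xi(J)<n/4$ is $O(S/n^2)$.
\item[(S2)] With overwhelming probability,
$\sum_{i\in G}(\omega_i^J)^2\xi_i=O(\eta^2nL^2)$ for every $J$.
\item[(S3)] There is a deterministic $I_0\subseteq[m]$ with
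$m-|I_0|=\tO(S/n^{5/4})$ such that
$\cN_{I_0}(\xi)=\tO\bigl(n^{7/8}(S+\EE V(\xi))\bigr)$ and, for distinct
$i,j\in I_0$,
\[
 \EE\bigl[\min\{\xi_i,\xi_j\};\,\max\{\xi_i,\xi_j\}>2\bigr]=\tO(n^{-1/8}).
\]
\end{enumerate}
\end{dfn}

The central start has size $n\Delta+m^{-50}$, because at most $b$ clusters
are not large. The aim of this section is the following statement.

\begin{prp}[Rigidity of the endpoint]\label{prp:rigid}
For a start of size $S$, we have $\EE\ex(Y)=O(S/n)$ and
\begin{equation}\label{eq:rigid}
 \EE\Bigl[\cE(Y,B)+\sum_{i\in Z}Y_i(Y_i-3n-1)\Bigr]\le\tO(n^{-1/16})\,S .
\end{equation}
\end{prp}

During the proof we write $S'=S+\mu(T_2)_+$.

\subsection{The sum of the squared slacks}

\begin{lem}\label{lem:tails}
With overwhelming probability, every cluster satisfies
\[
 |Y_t(J)-\xi(J)|\le n/10\quad\text{for }t\le T_1,\qquad
 \sum_{i\in G}(\omega_i^J)^2Y_i=O(\eta^2nL^2).
\]
\end{lem}

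\begin{proof}
Extend $y=\omega^J/\eta$ by zero outside $G$, and put
$A_t=\sum_iy_i^2Y_{t,i}$. By (S2), we may assume that $A_0\le a$, where $a$
is a constant multiple of $nL^2$. Until $A_t$ reaches $2a$, both $A_t$ and
$\iprod{y}{Y_t}$ have quadratic variation at most $4anL$. The exponential
martingale inequality shows that, with overwhelming probability, neither
moves by $a$. In the first phase only coordinates in $G$ move, and
$\iprod{z^J}{Y_t}$ is constant. Thus, $|Y_t(J)-\xi(J)|\le\eta a=O(n/L)$.
\end{proof}

Given $x\in[0,20n]^m$, choose in each cluster a largest coordinate, its
\emph{leader}. Then $\ex(x)$ is the sum of all coordinates that are not leaders.

\begin{lem}\label{lem:energy}
Let $|B|\le k$, and let $p$ be the size of the symmetric difference between
$B$ and the set of leaders. Then, for $0<h\le5n$,
\[
 n^2p=O\bigl(\cE(x,B)+n\ex(x)\bigr),\qquad
 \sum_JH_h\bigl(x(J)-c_J\bigr)=O\bigl(\cE(x,B)+h\ex(x)\bigr).
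\]
\end{lem}

\begin{proof}
Let $p'$ be the number of elements of $B$ that are not leaders. Each of them
satisfies $n^2=O((x_i-c_i)^2+nx_i)$. Since $r\le k$, at most $k-|B|+p'$
leaders lie outside $B$. This proves the first bound. If the leader $i$ of
$J$ lies in $B$, then
$H_h(x(J)-c_J)\le2(x_i-c_i)^2+4h(x(J)-x_i)$. Otherwise, we bound this term
by $2h(x(J)+n+1)$ and use the first assertion.
\end{proof}

The next lemma is where integrality enters.

\begin{lem}\label{lem:integer}
At the end $T$ of either phase, let $Z'$ be the set of resting coordinates,
and write $\cE=\cE(Y_T,B)$. Then
\begin{equation}\label{eq:integer}
 \EE\Bigl[\cE+\sum_{i\in Z'}Y_{T,i}(Y_{T,i}-3n-1)\Bigr]
 \le2\mu(T_2)_++O\bigl(\EE\cE/n+\EE\ex(Y_T)+m^{-60}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $x=Y_T$. Let $\sigma_i=-1$ if $c_i=n$ and $\sigma_i=1$ otherwise, and
define $\sigma_J$ likewise. We have $\EE x=\one$ and
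$(x_i-n)(x_i-n-1)=(x_i-c_i)^2+\sigma_i(x_i-c_i)$. Therefore,
\[
 \mu(T)=\EE\Bigl[\sum_{i\in B}(x_i-c_i)^2+\sum_{i\in B}\sigma_i(x_i-c_i)
 +n(n+1)(k-|B|)+\sum_{i\notin B}x_i(x_i-2n-1)\Bigr].
\]
By Lemma~\ref{lem:energy}, the second sum differs from
$\sum_J\sigma_J(x(J)-c_J)$ by $O(\cE/n+\ex(x))$. The latter sum has
expectation $\sum_J\sigma_J(|J|-c_J)$, which is nonnegative because every
$|J|$ is an integer. For $i\notin B\cup Z'$, use
$x_i(x_i-2n-1)\ge nx_i-4n\psi(x_i)$. By \eqref{eq:residual} and
\eqref{eq:times}, the terms involving $\psi$ contribute at most
$|\mu(T)|/2+4m^{-60}$ in absolute value. Finally,
$\mu(T)+|\mu(T)|/2\le2\mu(T_2)_+$.
\end{proof}

At time $T_1$, the resting coordinates have expected sum at most
$M+\EE\xi(Z)$, and \eqref{eq:integer} gives
\begin{equation}\label{eq:first-phase}
 \EE\cE=O\bigl(\mu(T_2)_++nM+n\EE\xi(Z)+\EE\ex(Y_{T_1})+m^{-60}\bigr).
\end{equation}
Conversely, write $x=Y_{T_1}$, and let $p_0$ be the number of clusters
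missing $B$. Then
\[
 p_0\le8\cE/n^2+\#\{J:x(J)<n/8\},\qquad
 \sum_J(|B\cap J|-1)_+\le b+p_0 .
\]
Since $B\subseteq G$, we have $\ex(x)\le\cE/n+20n(b+p_0)$. By (S1) and
Lemma~\ref{lem:tails}, it follows that $n\EE\ex(x)=O(S+\EE\cE)$. Together
with \eqref{eq:first-phase} and concavity, this gives the first of the bounds
\begin{equation}\label{eq:crude}
 \EE\ex(Y)\le\EE\ex(Y_{T_1})=O(S'/n),\qquad \EE\cE(Y,B)=O(S'),\qquad
 \EE V(Y_t)\le\EE V(Y)=O(S').
\end{equation}
The second follows from \eqref{eq:integer} at time $T_2$, and the third from
convexity and Lemma~\ref{lem:energy}.

\subsection{Correlations}

\begin{lem}\label{lem:correlation}
There is $I\subseteq I_0$ with $m-|I|=\tO(S'/n^{5/4})$ and
$\cN_I(Y)=\tO(n^{7/8}S')$. If $Z=\varnothing$, then
$\EE\min\{Y_i,1\}$ and $\EE\min\{Y_i,Y_j\}$ are $\tO(n^{-1/8})$ for distinct
$i,j\in I$.
\end{lem}

\begin{proof}
\emph{Comparison with a block projection.}
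Call $J$ regular at time $t$ if it is not idle and $n/4\le Y_t(J)\le5n$. In
that case, $\sum_{i\in J}\Psi_{ii}\ge n/8$. Let $r_t$ be the number of regular
clusters. By (S1) and \eqref{eq:crude}, $\EE(k-r_t)=O(S'/n^2)$.

Let $\Pi^0$ be the orthogonal projection onto the span of $\Psi^{1/2}\cT_t$
and the vectors $\Psi^{1/2}\one_J$ with $J$ regular. These summands are
mutually orthogonal, so
\[
 \|\Pi-\Pi^0\|_\HS^2=\rank\Pi-\rank\Pi^0+2\tr\bigl((\id-\Pi)\Pi^0\bigr)
 \le k-r_t+\frac{16}n\sum_{J\text{ regular}}\iprod{\Gamma\one_J}{\one_J}.
\]
By It\^o's formula, the expected time integral of the last sum is at most
$\EE V(Y)$. Hence,
\begin{equation}\label{eq:projection}
 \int_0^{T_2}\EE\|\Pi-\Pi^0\|_\HS^2\,\mathrm dt=\tO(S'/n).
\end{equation}

\emph{Most coordinates vanish soon after release.}
Put $u=n^{1/4}$. If $i$ is released, $Y_{t,i}\le u$, and $\Pi_{ii}>3/4$, then
$(\Pi-\Pi^0)_{ii}\ge1/2$. Let $I$ consist of the $i\in I_0$ for which the
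expected time spent in this situation is at most $u$. By
\eqref{eq:projection}, the set $I$ has the required size.

If $i$ is released and $0<Y_{t,i}\le u$, then the supermartingale
$\sqrt{Y_{t,i}}$ has drift $-(1-\Pi_{ii})/(8\sqrt{Y_{t,i}})$. The expected
time spent there with $\Pi_{ii}\le3/4$ is thus at most $32\sqrt u$. Also, at
any bounded stopping time, $Y_{t,i}$ exceeds $u$ with probability at most
$1/u$. Averaging over the interval $[\tau_i,\tau_i+\sqrt n]$ and using
concavity, we obtain
\begin{equation}\label{eq:death}
 \EE\bigl[\min\{Y_{\tau_i+\sqrt n,\,i},1\};\,i\notin Z\bigr]=O(n^{-1/4})
 \qquad\text{for }i\in I.
\end{equation}

\emph{Products of two coordinates.}
We claim that
\begin{equation}\label{eq:pairs}
 \EE\,Y_{t,i}Y_{t,j}=\tO(n^{7/8})
 \qquad\text{for all $t$ and distinct $i,j\in I$.}
\end{equation}
The product is at most $20n$ times the supermartingale
$\min\{Y_{t,i},Y_{t,j}\}$. Condition (S3) therefore handles the event
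$\max\{\xi_i,\xi_j\}>2$. Work on its complement, and assume by symmetry that
$\tau_i\le\tau_j$.

Up to its release, coordinate $j$ has second moment $O(L)$. This is clear if
it rests. If it is tied, then \eqref{eq:gamma} gives
$\Gamma_{jj}\le Y_{t,j}/p$, where $p$ is the number of members of its cluster
$J$ released no earlier than $j$. Here $p$ is uniform on $\{1,\dots,|J|\}$,
so the second moment is at most $1+n\EE(1/p)=O(L)$. By the Cauchy--Schwarz
inequality, the event $t\le\tau_j$ contributes $\tO(\sqrt n)$ to
\eqref{eq:pairs}.

Suppose now that $t>\tau_j$. The event $\tau_j\le\tau_i+\sqrt n$ has
probability $O(n^{-1/2})$ and contributes $O(n^{-1/2})$ to the expected
minimum. On the remaining event, evaluate the minimum at time $\tau_j$ and use
\[
 \min\{x,y\}\le n^{1/8}\min\{x,1\}+n^{-1/8}y^2 .
\]
By \eqref{eq:death}, the contribution is $\tO(n^{-1/8})$. This proves
\eqref{eq:pairs} and the last assertion of the lemma.

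\emph{The covariance.}
For $i\ne j$, the derivative of $\Cov(Y_{t,i},Y_{t,j})$ is
$-\EE\sqrt{\Psi_{ii}\Psi_{jj}}\,\Pi_{ij}$. We have $\Pi^0_{ij}=0$ unless
$i,j$ lie in a common cluster, and $\Pi^0_{ij}\ge0$ when there are no ties.
By \eqref{eq:projection}, \eqref{eq:pairs}, and the Cauchy--Schwarz inequality,
\[
 \sum_{\substack{i,j\in I\\ i\ne j}}
 \Bigl(\int_0^{T_2}\EE\sqrt{\Psi_{ii}\Psi_{jj}}\,|\Pi_{ij}-\Pi^0_{ij}|
 \,\mathrm dt\Bigr)^2=\tO(n^{7/8}S').
\]
Together with (S3), this bounds all terms of $\cN_I(Y)$, except those inside
clusters for the central start. For these we integrate only from $T_1$, when
the ties are gone. Writing $x=Y_{T_1}$, we have
\[
 \sum_J\sum_{\substack{i,j\in J\\ i\ne j}}\EE\,x_ix_j
 \le2\,\EE\bigl[\ex(x)\max_Jx(J)\bigr]=O(S')
\]
by Lemma~\ref{lem:tails} and \eqref{eq:crude}. Since
$\Cov(x_i,x_j)\le\EE x_ix_j$, the bound \eqref{eq:pairs} shows that these
pairs contribute $\tO(n^{7/8}S')$ at time $T_1$.
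\end{proof}

\subsection{From slacks to the Euclidean norm}

\begin{lem}\label{lem:bessel}
Let $v\in P$ be a random point whose slack vector $Y$ has mean $\one$ and
covariance matrix $(C_{ij})$. Put $\nu_j=\EE Y_j^2$. For every
$I\subseteq[m]$,
\begin{equation}\label{eq:bessel}
 \EE|v|^2\ge\sum_{j\in I}\biggl[\nu_j-1-\Bigl(1-\frac1{\nu_j}\Bigr)
 \Bigl(\frac1{\nu_j}+\sum_{i\in I\setminus\{j\}}\frac{C_{ij}^2}{\nu_i}\Bigr)\biggr].
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be the covariance matrix of
$y=((Y_j-1)/\sqrt{\nu_j})_{j\in I}$, and put $y'=K^{-1/2}y$, with the
inverse taken on the range of $K$. The covariance matrix of $y'$ is a
projection. Bessel's inequality and $|a_j|=1$ give
\[
 \EE|v|^2\ge\sum_{j\in I}|\EE\,y'_jv|^2
 \ge\sum_{j\in I}\bigl(\EE\,y'_j(Y_j-1)\bigr)^2
 =\sum_{j\in I}\nu_j(K^{1/2})_{jj}^2 .
\]
Since $2\sqrt x\ge3x-x^2$ for $x\ge0$,
\[
 (K^{1/2})_{jj}^2\ge2K_{jj}(K^{1/2})_{jj}-K_{jj}^2
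 \ge K_{jj}\bigl(2K_{jj}-(K^2)_{jj}\bigr).
\]
Substituting $K_{jj}=1-1/\nu_j$ gives \eqref{eq:bessel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:rigid}]
Take $I$ from Lemma~\ref{lem:correlation}, and delete from it all $j$ with
$\nu_j<n^{15/16}$. Each such $j$ has $\EE[Y_j;\,Y_j<n/2]\ge1/2$. The
coordinates smaller than $n/2$ have sum $O(\cE(Y,B)/n)$, so $O(S'/n)$ indices
are deleted. As $\nu_j\le20n$ for every $j$,
\[
 \sum_{j\notin I}\nu_j=\tO(n^{-1/16}S').
\]

We apply \eqref{eq:bessel}. Inside a cluster, $C_{ij}\ge-1$ gives
$C_{ij}^2\le1+(C_{ij})_+^2$. With $s_J=\sum_{j\in J\cap I}1/\nu_j$, we obtain
\[
 \EE|v|^2\ge\sum_{j\in I}(\nu_j-1)-M-\sum_J(|J|-s_J)s_J-n^{-15/16}\cN_I(Y).
\]
For $j\in J$, let $p_j$ be the probability that $j$ is the leader, and put
$f_j=\EE[Y_j;\,j\text{ is not the leader}]$. The Cauchy--Schwarz inequality
gives $p_j\nu_j\ge(1-f_j)^2\ge1-2f_j$. Hence,
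$s_J\le1+2n^{-15/16}\sum_{j\in J}f_j$. For $|J|\ge2$,
\[
 (|J|-s_J)s_J\le|J|-1+|J|(s_J-1)_+ ,
\]
and there are at most $b$ clusters of size one. Since
$\sum_jf_j\le\EE\ex(Y)$ and $r\ge k-b$, we conclude that
\[
 \EE|v|^2\ge\EE|Y|^2-2m+k-\tO(n^{-1/16}S')
 =\rho(d,k)+\mu(T_2)-\tO(n^{-1/16}S').
\]
By hypothesis, $\EE|v|^2\le\rho(d,k)$. Therefore,
\begin{equation}\label{eq:mu}
 \mu(T_2)_+=\tO(n^{-1/16})\,S,\qquad S'\le2S .
\end{equation}
The proposition now follows from \eqref{eq:integer} and \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:central}]
Use the central start, and write $x=Y_{T_1}$. By Lemma~\ref{lem:tails}, with
overwhelming probability $x(J)\le1.6n$ for all clusters, and $x(J)\le0.6n$
for those that are not large. If a large cluster contains two points of $B$,
or another cluster contains one, then
\[
 n^2|B\cap J|=O\Bigl(\sum_{i\in B\cap J}(x_i-c_i)^2\Bigr).
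\]
Thus, $n^2b=O(\cE(x,B))$. By \eqref{eq:first-phase}, \eqref{eq:crude}, and
\eqref{eq:mu},
\[
 n^2b\le O(nM)+\tO(n^{-1/16})(n\Delta+m^{-50}).
\]
Since $b$ and $M$ are integers, this gives $\Delta=O(M)$.

If $M=0$, then $b=0$, so there are $k$ clusters, all large, and we may take
$S=m^{-50}$. In Lemma~\ref{lem:correlation} we then have $I=[m]$. That lemma
and \eqref{eq:crude} show that the following quantities are $O(m^{-22})$:
the covariances between different clusters, $\EE Y_iY_j$ for distinct $i,j$
in one cluster, and $\Cov(Y_i,Y(J))$. Hence, $\Cov(Y)$ is within $m^{-20}$ in
operator norm of the block-diagonal matrix with blocks
$|J|\,\id-\one_J\one_J^T$.

This matrix has $d$ eigenvalues of size at least $n/2$ and annihilates every
$\one_J$. The range of $\Cov(Y)$ lies in $E$, which has dimension $d$. Every
$u\in E$ is therefore of the form $\Cov(Y)y$ with $|y|\le|u|$, and
$|u(J)|\le m^{-19}|u|$. For $x\in\cS$ and $u=x-\one$, we get
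$|u|\le2m+\sum_J|u(J)|$, so $|u|\le3m$. Thus, $x(J)>0$, which is
\eqref{eq:product}.
\end{proof}

\section{Improving a cluster family}\label{sec:tests}

We turn to Proposition~\ref{prp:improve}, so assume $\Delta\ge M\ge1$. We
describe how the large coordinates of the endpoint react when one of the
other coordinates is increased. Three perturbations show that this reaction
is well conditioned. A fourth shows that, almost always, one large coordinate
decreases at unit rate and the others hardly move.

\subsection{Perturbations of the endpoint}

Let $X$ be the endpoint for the central start, and let $B$ be the associated
set. Put
\[
 A=\{j\in B:|X_j-n|\le n^{63/64}\},\qquad \Omega=[m]\setminus A .
\]
The elements of $A$ are the \emph{pivots}. Proposition~\ref{prp:rigid} gives
\begin{equation}\label{eq:pivots}
 \EE\bigl[n(k-|A|)+X(\Omega)\bigr]=\tO(n^{-1/32})\,\Delta .
\end{equation}
A cluster containing exactly one pivot is called \emph{simple}, and so is that
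pivot. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:simple}
 \EE\,\#\{\text{clusters and pivots that are not simple}\}=O(\Delta/n).
\end{equation}

\begin{dfn}
Let $L^{-2000}\le\eps\le1/100$. A \emph{test} is a random vector
\[
 \xi=(1-\eps)X+\eps\one+U,\qquad U=\sum_{l\in\Omega}\zeta_lu^l,
\]
with the following properties conditionally on $(X,B)$.
\begin{enumerate}
\item[(T1)] The vectors $u^l\in E$ are fixed. In the matrix with columns $u^l$,
the rows in $A$ form a block of operator norm $\tO(\sqrt n)$. The rows in
$\Omega$ form the sum of a diagonal matrix and a matrix $R$, both of operator
norm $O(1)$.
\item[(T2)] The $\zeta_l$ are centered and uncorrelated, with variances at
most $n$.
\item[(T3)] We have $3\le\xi_j\le4n$ for $j\in A$, and
$-\eps\le U_l\le\eps+\chi_l$ for $l\in\Omega$. Here the $\chi_l\in[0,3n]$ are
independent, $\EE\chi_l\le1$, and $\PP(\chi_l>0)=\tO(1/n)$.
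\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:test}
A test, with any frozen set $Z$, is a start of size
\[
 S=2n\Delta+\EE\bigl[n^2\rank R+n^2\#\{j\in A:U_j<-n/2\}+n\,\xi(Z)\bigr].
\]
If $Z=\varnothing$ and $0<h\le5n$, then
\begin{align}
 \EE\sum_{j\in A}(U_j-1.1\,\eps n)_+^2&=\tO(n^{-1/16})\,S,\label{eq:ceiling}\\
 \EE\sum_JH_h\bigl(U(J)\bigr)&\le\bigl(O(h/n)+\tO(n^{-1/16})\bigr)S.
 \label{eq:mass}
\end{align}
\end{lem}

\begin{proof}
Set $\chi_j=0$ on $A$. Then $\xi_i\le5X_i+1+\chi_i$ for every $i$, so (S2)
follows from Lemma~\ref{lem:tails} and Freedman's inequality.

If $\xi(J)<n/4$, then $J$ has no pivot or has a pivot with $U_j<-n/2$. The sum
of $\xi_i$ over the resting members of $J$ is at most
\[
 \xi(Z\cap J)+X(\Omega\cap J)+3\eps n+2\#\{l\in J:\chi_l>0\},
\]
and the last term is $\tO(1)$ with overwhelming probability. Thus, (S1) follows
from \eqref{eq:pivots} and \eqref{eq:simple}.

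Let $I_0$ be the set given by Lemma~\ref{lem:correlation} for $X$. If
$\xi_i>2$, then $X_i>1/5$ or $\chi_i>0$. For $i\in I_0$, this has probability
$\tO(n^{-1/8})$. For distinct $i,j\in I_0$, we also have
$\EE\min\{5X_i+\chi_i,5X_j+\chi_j\}=\tO(n^{-1/8})$, by that lemma and (T3).
This gives the bound on minima in (S3).

It remains to bound $\cN_{I_0}(\xi)$. We have
$\Cov(\xi)=(1-\eps)^2\Cov(X)+\EE\,\mathbf U\mathbf U^T$, where $\mathbf U$ has
columns $\gamma_lu^l$ and $\gamma_l^2\le n$ is the conditional variance of
$\zeta_l$. Let $d_l$ be the entries of the diagonal matrix in (T1). Define
$\mathbf U_0$ to have $l$th column $\gamma_ld_l(e_l-e_j)$ if $l$ lies in a simple
cluster with pivot $j$, and $\gamma_ld_le_l$ otherwise. The off-diagonal
entries of $\mathbf U_0\mathbf U_0^T$ are nonpositive inside clusters and zero
elsewhere.

Let $D$ be diagonal, with entries $n$ on $A$ and $1$ on $\Omega$. Both
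$D^{-1/2}\mathbf U$ and $D^{-1/2}\mathbf U_0$ have operator norm $\tO(\sqrt n)$.
The rows of $\mathbf U-\mathbf U_0$ in $\Omega$ come from $R$. The row of the
pivot of a simple cluster $J$ is the sum of the rows of $\mathbf U$ in $J$, minus
the sum of the rows of $\mathbf U-\mathbf U_0$ in $J\cap\Omega$. Every other row
has norm $\tO(n)$. By \eqref{eq:simple},
\[
 n\,\EE\|D^{-1/2}(\mathbf U-\mathbf U_0)\|_\HS^2
 =\tO\Bigl(S+\EE\sum_{J\text{ simple}}U(J)^2\Bigr).
\]
The variable $U(J)$ is $\xi(J)-c_J$ minus its conditional mean. Jensen's
inequality gives
\begin{equation}\label{eq:jensen}
 \EE H_h\bigl(U(J)\bigr)\le4\,\EE H_h\bigl(\xi(J)-c_J\bigr).
\end{equation}
By (T3), $|U(J)|=\tO(n)$ for simple $J$ with overwhelming probability. Hence,
$\Theta=\mathbf U\mathbf U^T-\mathbf U_0\mathbf U_0^T$ satisfies
$\EE\|D^{-1/2}\Theta D^{-1/2}\|_\HS^2=\tO(S+\EE V(\xi))$. Since
$D_{ii}\le1+2X_i$, the bound \eqref{eq:pairs} for $X$ gives
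\[
 (\EE\Theta_{ij})^2\le\tO(n^{7/8})\,\EE\frac{\Theta_{ij}^2}{D_{ii}D_{jj}}
 \qquad\text{for distinct }i,j\in I_0.
\]
Summing proves (S3).

Now let $(Y,B')$ be the endpoint for the start $\xi$ with $Z=\varnothing$. We
have $\sum_j(Y_j-n-1)_+^2=O(\cE(Y,B'))$, and
$\xi_j-n-1\ge U_j-1.1\,\eps n$ for $j\in A$. Proposition~\ref{prp:rigid} and
Jensen's inequality give \eqref{eq:ceiling}. In the same way, \eqref{eq:mass}
follows from \eqref{eq:jensen} and Lemma~\ref{lem:energy}.
\end{proof}

In the tests below, the $\zeta_l$ are martingale differences. We replace all
remaining $\zeta_l$ by zero as soon as the next term could violate (T3). This
preserves (T2). We shall check that with overwhelming probability it does not
happen, and then ignore it.

\subsection{Coordinates at the endpoint}

The following is a variant of the reweighting theorem of Cohen, Lee, Musco,
Musco, Peng, and Sidford \cite{CLM}. We write $D_s$ for the diagonal matrix with
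diagonal $s$.

\begin{lem}\label{lem:cap}
Let $F$ be a subspace of $\R^p$, let $I\subseteq[p]$, and let $\alpha>0$. There
is $s\in[0,1]^p$, equal to $1$ outside $I$, such that the diagonal entries
$\ell_i$ of the orthogonal projection onto $D_sF$ satisfy
\[
 \ell_i\le\alpha\quad\text{for }i\in I,\qquad
 \sum_{i:\,s_i<1}(\alpha-\ell_i)\le\dim F-\dim D_sF .
\]
In particular, at most $\dim F/\alpha$ of the $s_i$ differ from $1$.
\end{lem}

\begin{proof}
Let the columns of $K$ be a basis of $F$. For $\lambda>0$, minimize
\[
 \ln\det(\lambda\,\id+K^TD_s^2K)-\alpha\sum_{i\in I}\ln s_i^2
\]
over $s_i\in(0,1]$, $i\in I$. At a minimum, the diagonal entries of
$\Pi_\lambda=D_sK(\lambda\,\id+K^TD_s^2K)^{-1}K^TD_s$ indexed by $I$ are at most
$\alpha$, with equality when $s_i<1$. Also,
$\|(\id-\Pi_\lambda)D_sK\|\le\sqrt\lambda$. Along a sequence $\lambda\to0$, the
vectors $s$ and the matrices $\Pi_\lambda$ converge. The limit matrix is positive
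semidefinite, has trace at most $\dim F$, and fixes $D_sF$ pointwise. It thus
dominates the projection onto $D_sF$, and the assertions follow.
\end{proof}

Fix the parameters
\[
 \delta=L^{-8},\qquad \Lambda=L^{30},\qquad \alpha=L^{-220}/n,\qquad
 \sigma=L^{1000}\sqrt n .
\]
All objects defined next depend on $(X,B)$. Apply Lemma~\ref{lem:cap} to
$F=\{(\sigma z_A,z_\Omega):z\in N\}$ with $I=\Omega$, and regard the resulting
$D_s$ as an operator on $\R^\Omega$. Put
\[
 W_0=\{D_sz_\Omega:z\in N,\ z_A=0\}.
\]
As $N\to\R^A$ is onto, $\dim W_0\le k-|A|$. For $y\in\R^A$, choose $z(y)\in N$
with $z(y)_A=y$ and $D_sz(y)_\Omega\perp W_0$. The map
$y\mapsto D_sz(y)_\Omega$ is linear. Write its singular value decomposition as
$\sum_a\sigma_aw_ay_a^T$, with $\sigma_a>0$. Pairing with $N$ shows that
\begin{equation}\label{eq:moves}
 D_sg-\sum_a\sigma_a\iprod{w_a}{g}y_a\in E
 \qquad\text{for every }g\in\R^\Omega\text{ with }g\perp W_0 .
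\end{equation}

Let $W$ be the span of $W_0$ and the $w_a$ with $\sigma_a>\sigma$, and let
$\Pi_W$ be the orthogonal projection onto it. Put
\[
 f=\dim W,\qquad Q=\sum_{\sigma_a>\sigma}y_ay_a^T,\qquad
 \beta=\sum_{\sigma_a\le\sigma}\sigma_ay_aw_a^T .
\]
The column $\beta_l\in\R^A$ describes the reaction of the pivots to coordinate
$l$. For $j\in A$, the vector $z^j=z((\id-Q)e_j)\in N$ satisfies
\begin{equation}\label{eq:certificate}
 z^j_A=e_j-Qe_j,\qquad s_lz^j_l=\beta_{jl}\quad\text{for }l\in\Omega .
\end{equation}
The number $\ell_l$ of Lemma~\ref{lem:cap} equals
$(\Pi_{W_0})_{ll}+\sum_aw_{a,l}^2\,\sigma_a^2/(\sigma_a^2+\sigma^2)$. Hence,
\begin{equation}\label{eq:leverage}
 (\Pi_W)_{ll}\le2\alpha,\qquad \ell_l\le(\Pi_W)_{ll}+|\beta_l|^2/\sigma^2 .
\end{equation}

\begin{lem}\label{lem:top}
We have $\EE f=O(L^{-998}\Delta/n)$.
\end{lem}

\begin{proof}
Take $\eps=L^{-1000}$ and, with independent random signs,
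\[
 U=\frac nL\sum_{\sigma_a>\sigma}\pm\bigl(y_a-\sigma_a^{-1}D_sw_a\bigr).
\]
By \eqref{eq:moves}, this has the form required of a test, with
$\zeta=\pm\sqrt n$, zero diagonal part, and $\rank R\le\tr Q$. By
\eqref{eq:leverage} and Hoeffding's inequality, (T3) holds with $\chi=0$ and
$|U_j|\le n/4$, with overwhelming probability. Thus,
$S=O(n\Delta+n^2\EE\tr Q)$.

The conditional variance of $U_j$ is $v_j=n^2Q_{jj}/L^2$. Put $h=10\eps n$. A
Rademacher sum exceeds half of its standard deviation with probability bounded
away from zero. If $v_j>h^2$, then $v_j=O(\EE(U_j-1.1\,\eps n)_+^2)$, and we use
\eqref{eq:ceiling}. If $v_j\le h^2$, then $v_j=O(\EE H_h(U_j))$. For the pivot of
a simple cluster, we use \eqref{eq:mass} and
\[
 H_h(U_j)\le2H_h\bigl(U(J)\bigr)+3n\sum_{l\in J\cap\Omega}U_l^2 .
\]
The last terms contribute $O(\eps^2n^2\EE\tr Q)$ in total. The remaining pivots
contribute $O(h^2\Delta/n)$, by \eqref{eq:simple}. Altogether,
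\[
 n^2L^{-2}\,\EE\tr Q=O(\eps)\,(n\Delta+n^2\EE\tr Q).
\]
The claim follows from this and \eqref{eq:pivots}.
\end{proof}

\subsection{Rows and columns}

Put $t_l=\min\{1,\Lambda/|\beta_l|\}$ and $\widehat\beta=\beta D_t$. Call
$l\in\Omega$ \emph{ordinary} if $s_l=t_l=1$. An ordinary $l$ is \emph{attached}
to the pivot $j$ if $\|\beta_l-e_j\|_\infty\le\delta$. By \eqref{eq:moves},
\[
 u(g)=D_s(\id-\Pi_W)D_tg-\widehat\beta g\in E\qquad\text{for }g\in\R^\Omega .
\]

A \emph{gamble of height $w$} is a centered variable taking the values $w$,
called success, and $-0.9\eps$. Its variance is $0.9\eps w$. In the remaining
tests, each $\zeta_l$ is a gamble or zero, and $\chi_l$ is the positive part of
the gamble. The diagonal entries in (T1) will lie in $[0,1]$. The matrix $R$ will
have entries $O(\alpha)$ and rows of norm $O(\sqrt\alpha)$, and all heights will
satisfy $w\alpha\le\eps L^{-3}$. By Freedman's inequality, with overwhelming
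probability $R$ changes no coordinate by more than $\eps/20$. This gives the part
of (T3) concerning $\Omega$.

Call a pivot $j$ \emph{exceptional} if at least $1.4n$ coordinates are attached
to it, or if
\begin{equation}\label{eq:rows}
 \sum_{l:\,|\widehat\beta_{jl}|\le\lambda}\widehat\beta_{jl}^{\,2}>L\lambda n
\end{equation}
for $\lambda=\delta$ or $\lambda=\Lambda$. In particular, the other rows of
$\widehat\beta$ have squared norm at most $L\Lambda n$.

\begin{lem}\label{lem:rows}
The expected number of exceptional pivots is $\tO(n^{-1/16})\,\Delta/n$.
\end{lem}

\begin{proof}
Fix $\lambda\in\{\delta,\Lambda\}$, take $\eps=L^{-2000}$ and $u^l=u(e_l)$, and
use independent gambles of height $w=\eps n/\lambda$. Each $U_j$ has increments at
most $w\Lambda$ and variance at most $\eps w\sigma^2=\eps n^2/\lambda$. Thus,
$|U_j|\le n/4$ with overwhelming probability. By Lemma~\ref{lem:top}, this test
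has size $O(n\Delta)$.

Suppose that \eqref{eq:rows} holds. The part of $U_j$ coming from the indicated
columns has summands bounded by $\eps n$ and variance at least $0.9L(\eps n)^2$.
By the Berry--Esseen theorem, it exceeds $1.2\eps n$ with probability at least
$1/3$. Suppose instead that $\lambda=\delta$ and that at least $1.4n$ coordinates
are attached to $j$, and select $\lceil1.4n\rceil$ of them. With probability at
least $1-2\delta$, none of their gambles succeeds. Their contribution to $U_j$
then exceeds $1.2\eps n$.

In both cases the rest of $U_j$ is independent and centered. By Jensen's
inequality, the conditional expectation of $(U_j-1.1\,\eps n)_+^2$ is at least
$(\eps n)^2/300$. Now apply \eqref{eq:ceiling}.
\end{proof}

We next correct the directions so that exceptional pivots do not move. Let
$F'\subseteq\R^\Omega$ be spanned by the exceptional rows of $\widehat\beta$.
Apply Lemma~\ref{lem:cap} to $F'$, with $\alpha'=n^{-33/32}$ on all coordinates,
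and call the result $s'$. Let $\Pi'$ project orthogonally onto $D_{s'}F'$. From now
on, use
\[
 u^l=u\bigl(D_{s'}(\id-\Pi')e_l\bigr),\qquad
 \beta'=\widehat\beta D_{s'}(\id-\Pi'),
\]
so that $u^l_A=-\beta'_l$. The exceptional rows of $\beta'$ vanish, and the other
rows have squared norm at most $L\Lambda n$. Moreover,
\begin{equation}\label{eq:correction}
 \EE\,\#\{l:s'_l<1\}=\tO(n^{-1/32})\,\Delta,\qquad
 |\beta'_l-\widehat\beta_l|\le\sigma\sqrt{\alpha'}=\tO(n^{-1/64})
 \quad\text{if }s'_l=1 .
\end{equation}
The diagonal part in (T1) is $D_sD_tD_{s'}$. Since $\alpha'\le\alpha$, the matrix
$R$ obeys the bounds announced above. By Lemmas~\ref{lem:top} and~\ref{lem:rows},
$\EE\rank R=O(\Delta/n)$.

\begin{lem}\label{lem:columns}
The expected number of $l\in\Omega$ that are not ordinary is $O(L^{-27}\Delta)$.
\end{lem}

\begin{proof}
If $s_l<1$ and $t_l=1$, then \eqref{eq:leverage} gives
$\alpha-\ell_l\ge\alpha/2-(\Pi_W)_{ll}$. By Lemma~\ref{lem:cap}, there are at most
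$2(f+k-|A|)/\alpha$ such $l$. Their expected number is $O(L^{-778}\Delta)$.

By \eqref{eq:correction}, it remains to consider
$\cL=\{l:t_l<1,\ s'_l=1\}$. For these indices, $|\beta'_l|\in[\Lambda/2,2\Lambda]$.
Take $\eps=1/100$, and use independent gambles of height $w=n/(\Lambda L^3)$ on
$\cL$. With overwhelming probability, $|U_j|\le n/4$ for every pivot and
$|U(J)|\le n$ for every simple cluster. The test has size $O(n\Delta)$, and
\eqref{eq:mass} with $h=5n$ gives
\[
 w\,\EE\sum_{l\in\cL}\sum_{J\text{ simple}}u^l(J)^2=O(n\Delta).
\]
If $j$ is the pivot of a simple cluster $J$, then $u^l(J)+\beta'_{jl}$ is the sum
of the entries of $u^l$ in $J\cap\Omega$. The squares of these sums add up to
$O(|\cL|+n\rank R)$. By \eqref{eq:simple}, the rows of $\beta'$ at the other pivots
have expected total squared norm $O(L\Lambda\Delta)$. Consequently,
\[
 \Lambda^2\,\EE|\cL|=O\bigl(L^3\Lambda\Delta+\EE|\cL|\bigr),
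\]
which proves the claim.
\end{proof}

\subsection{Moving along edges}

\begin{lem}\label{lem:edges}
The expected number of ordinary coordinates attached to no pivot is
$O(L^{-11}\Delta)$.
\end{lem}

\begin{proof}
By \eqref{eq:correction}, it suffices to count the set $\cL$ of such coordinates
with $s'_l=1$. Put
\[
 \theta=L^{-17},\qquad \kappa=L^{-20},\qquad \eps=L^{-210}.
\]

\emph{The gain from one edge.}
For $l\in\cL$, let $w_l$ be the largest $w\le3n$ such that
\[
 -2n\le w\beta'_{jl}\le(1-\theta)n\qquad\text{for every }j\in A .
\]
Then $w_l\ge n/(2\Lambda)$. We claim that there is a set $A_l$ of at most two
pivots, each with $|\beta'_{jl}|\ge\kappa$, such that
\begin{equation}\label{eq:gain}
 w_l^2-2nw_l+\sum_{j\in A_l}(w_l\beta'_{jl})^2\ge\delta^2n^2/100 .
\end{equation}
If $w_l=3n$, take $A_l=\varnothing$. If $w_l\beta'_{jl}=-2n$ for some $j$, take
$A_l=\{j\}$. Otherwise, $w_l\beta'_{jl}=(1-\theta)n$ for some $j$, and with
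$A_l=\{j\}$ the left-hand side is at least $(w_l-n)^2-2\theta n^2$. This is enough
unless $|w_l-n|\le\delta n/8$. In that case $|\beta'_{jl}-1|<\delta/2$. Since $l$ is
not attached to $j$, there is $j'\ne j$ with $|\beta'_{j'l}|\ge\delta/2$, and we take
$A_l=\{j,j'\}$.

\emph{The test.}
Say that $l$ \emph{touches} $j$ if $|\beta'_{jl}|\ge\kappa$. Draw independent gambles
of heights $w_l$, and go through $\cL$ in a fixed order. Skip $l$, setting
$\zeta_l=0$, if it touches a pivot touched by an earlier success. Otherwise, let
$\zeta_l$ be its gamble.

Each $l$ touches $O(\Lambda^2/\kappa^2)$ pivots. Each pivot is touched by at most
$L\Lambda n/\kappa^2$ indices, and each gamble succeeds with probability
$O(\eps\Lambda/n)$. Thus, $l$ is skipped with probability
$O(\eps L\Lambda^4/\kappa^4)<1/2$. Writing $\cL^*$ for the set of successes, we get
\begin{equation}\label{eq:successes}
 \EE|\cL|=O(n/\eps)\,\EE|\cL^*| .
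\end{equation}

A pivot $j$ is touched by at most one success. The failures touching $j$ move it by
at most $\eps L\Lambda n/\kappa$. By Freedman's inequality, with overwhelming
probability the indices not touching $j$ move it by
$O(nL(\kappa+\sqrt{\eps\Lambda}))$. Both bounds are below $\theta n/10$. It follows
that $\theta n/2\le\xi_j\le4n$, so (T3) holds. Moreover,
\begin{equation}\label{eq:hit}
 |\xi_j-n+w_l\beta'_{jl}|\le\theta n\qquad\text{for }l\in\cL^*,\ j\in A_l .
\end{equation}

Let $Z$ consist of $\cL^*$ and the coordinates of $\Omega$ that are not ordinary. By
Lemmas~\ref{lem:test} and~\ref{lem:columns}, this start has size
$S=O(n\Delta)+\tO(n^2)\EE|\cL^*|$. Let $(Y,B')$ be its endpoint. Frozen coordinates
do not belong to $B'$, so \eqref{eq:rigid} implies
\begin{equation}\label{eq:edge-bound}
 \EE\Bigl[\sum_{j\in B'}(Y_j-c_j)^2+\sum_{l\in Z}\xi_l(\xi_l-2n-1)\Bigr]
 \le\tO(n^{-1/16})\,S .
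\end{equation}

\emph{The diffusion preserves the gain.}
Condition on the start. Use \eqref{eq:gamma} with $y=e_j$ and $z=z^j$. By
\eqref{eq:certificate}, at all times
\[
 \EE\,\Gamma_{jj}\le g_j:=5nQ_{jj}+\sum_{l\in\Omega\setminus Z}\beta_{jl}^2\,\xi_l .
\]
In particular, $\EE(Y_j-\xi_j)^2\le2nLg_j$. Chebyshev's inequality and
\eqref{eq:residual} give
\[
 \PP\bigl(|Y_j-\xi_j|>\theta n/4\ \text{ or }\ j\notin B'\bigr)
 =O\Bigl(\frac{Lg_j}{\theta^2n}\Bigr).
\]
For $j\in A_l$ with $l\in\cL^*$, outside this event the pivot contributes at least
$(w_l\beta'_{jl})^2-O(\theta n^2)$ to \eqref{eq:edge-bound}, by \eqref{eq:hit}.

The sets $A_l$, $l\in\cL^*$, are disjoint and contain no exceptional pivots. Also,
$\xi_l\le X_l+2\eps$ on $\Omega\setminus\cL^*$. Hence,
\[
 \sum_{l\in\cL^*}\sum_{j\in A_l}g_j
 =O\bigl(nf+\Lambda^2X(\Omega)+\eps L\Lambda n|\cL^*|\bigr).
\]
In the second sum of \eqref{eq:edge-bound}, a success contributes at least
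$w_l^2-2nw_l-O(n)(1+X_l)$. Any other frozen coordinate contributes at least
$-3n(X_l+2\eps)$.

We now use \eqref{eq:gain}. Both $\theta$ and $\eps L^2\Lambda/\theta^2$ are
$O(\delta^2/L)$, so all errors proportional to $\EE|\cL^*|$ can be absorbed. By
\eqref{eq:pivots} and Lemmas~\ref{lem:top} and~\ref{lem:columns},
\[
 \delta^2n^2\,\EE|\cL^*|
 \le O(\eps nL^{-27}\Delta)+O(L\theta^{-2}n^2\,\EE f)+\tO(n^{-1/32})\,n\Delta
 =O(\eps nL^{-27}\Delta).
\]
Together with \eqref{eq:successes}, this proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prp:improve}]
For each pivot $j$ that is not exceptional and has $Q_{jj}\le\delta^2$, let $J_j$
consist of $j$ and all coordinates attached to it. These sets are disjoint, have
size at most $3n/2$, and number at most $k$. Let $G'$ be their union.

By \eqref{eq:certificate}, the restriction of $z^j-\one_{J_j}$ to $G'$ has entries of
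absolute value at most $\delta\le\eta$. Since \eqref{eq:rows} fails for
$\lambda=\delta$, its squared norm is at most
\[
 L\delta n+\tfrac32n\delta^2+\delta^2\le\eta^2n .
\]
Thus, for every outcome $(X,B)$, the sets $J_j$ form a cluster family.

A coordinate outside $G'$ is a discarded pivot, is attached to a discarded pivot, or
belongs to $\Omega$ and is attached to no pivot. Since $\|\beta\|\le\sigma$, at most
$2\sigma^2=\tO(n)$ coordinates are attached to an exceptional pivot. There are at most
$f/\delta^2$ other discarded pivots, each with fewer than $1.4n$ attached coordinates.
Lemmas~\ref{lem:top}--\ref{lem:edges} and Proposition~\ref{prp:central} now give
\[
 \EE\bigl(m-|G'|\bigr)=O(L^{-11}\Delta)=O(L^{-11}M)<M .
\]
Some outcome therefore yields the required family.
\end{proof}

\section{Open problems}\label{sec:open}

The logarithm in Theorem~\ref{thm:main} comes from estimates that hold for all
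coordinates at once and from the choice of the times in \eqref{eq:times}. It would be
interesting to localize these steps and reach all $k\le cd$.

The full conjecture of B\"or\"oczky and Wintsche seems to need a further idea, since
our error terms are small only when $d/k$ is large. Lemma~\ref{lem:product} holds for
every $k\le d$, so it would suffice to extend Theorem~\ref{thm:structure} to that
range. Some restriction on $k$ is necessary. For $d=2$ and $k=3$, the formula for
$\rho(d,k)$ gives $2$, while the regular pentagon circumscribed about the unit disc has
squared circumradius less than $2$.

\end{document}
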